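\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shJ}{\mathscr{J}}
\newcommand{\shL}{\mathscr{L}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
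\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}

\begin{document}

\title[Free orbits and the inverse Galois problem]
{Free orbits and the inverse Galois problem for connected algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof for the theorem of Brion and Schr\"oer that every
connected group scheme of finite type over a field is the neutral component
of the automorphism group scheme of a projective variety, including their
assertions on generic freeness, normality and dimension. Smooth and
non-smooth groups are treated together, by a single blow-up whose center is
recovered through flatness. As a complement, we show that the variety can
always be chosen smooth, if no condition is put on its dimension.
\end{abstract}

\maketitle
\tableofcontents

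\section*{Introduction}

Fix a ground field $k$ of any characteristic. By an \emph{algebraic group}
we mean a group scheme of finite type, which may be non-smooth and
non-affine, and by a \emph{variety} a geometrically integral, separated
scheme of finite type. Each proper scheme $X$ gives rise to a connected
algebraic group, namely the neutral component $\Aut^0_X$ of its automorphism
group scheme (\cite{MO}, Theorem 3.7). Brion and Schr\"oer proved that all
connected algebraic groups arise in this way, which solves a geometric
counterpart of the Inverse Galois Problem (\cite{BS}, Theorem 2.1). Our
purpose is to give a short proof of their result:

\begin{maintheorem}
(See Thm.\ \ref{thm:main})
Each connected algebraic group $G$ acts generically freely on some
projective variety $X$ such that $\Aut^0_X=G$. For $G$ smooth of dimension
$n$, there is such an $X$ that is normal of dimension $\max(2n,3)$.
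\end{maintheorem}

Smooth groups over perfect fields had been realized earlier by Brion
(\cite{Br14}, Theorem 1). The proof in \cite{BS} has two stages. A smooth
group is described as a centralizer, acting on a $G\times G$-equivariant
completion $V$. One blows up a union of graphs in $V\times V$, and compares
points and Lie algebras. A non-smooth group is first embedded into a smooth
one, and then cut out by a second blow-up, along the closure of free orbits.
The scheme structure of this center is recovered by computing Fitting
ideals for the K\"ahler differentials of Rees rings.

We use one blow-up and one argument for all $G$. Take two projective
varieties $V_1,V_2$ with generically free action, and finite sets
$F_i\subset V_i$ so large that an element of $\Aut^0_{V_i}$ is determined by
its values on $F_i$. Blow up the closure of $G\cdot(F_1\times F_2)$ in
$V_1\times V_2$. Along these orbits, the center is the largest subscheme
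over which the blow-up is flat with fibers of positive dimension. So an
automorphism $h$ of the blow-up near the identity moves each
$(x_1,x_2)\in F_1\times F_2$ within its orbit:
$$
h\cdot x_1=g\cdot x_1\quad\text{and}\quad h\cdot x_2=g\cdot x_2
\quad\text{for some $g\in G$.}
$$
By the first equation $g$ does not depend on $x_2$, and by the second it
does not depend on $x_1$. Hence $h=g$. Since this reasoning applies to
scheme-valued points, non-reducedness causes no extra work. Embeddings into
smooth groups, two-sided completions, generic quotients, Lie algebras and
Fitting ideals all disappear, and the structural results that we quote are
among those already used in \cite{BS}.

Several ingredients come from the earlier proofs. The plan of blowing up a
product and applying Blanchard's Lemma is Brion's, and the graphs in
\cite{Br14} are orbit closures for the diagonal action. Our Lemmas
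\ref{lem:finite} and \ref{lem:action} adapt the arguments for Lemmas 6 and 1
of loc.\ cit. The idea of blowing up non-reduced free orbits, and of using
that they are local complete intersections, is due to Brion and Schr\"oer.
The simplification comes from the product set $F_1\times F_2$ and from the
flatness argument in Lemma \ref{lem:center}, which is an elementary instance
of the flattening stratification. Close to that lemma are results of Martin
(\cite{Ma}, Proposition 2.7), who assumes that the exceptional divisor is
stable, and of Florence (\cite{Fl}, Section 5), who treats smooth centers
with jet spaces.

The introduction of \cite{BS} raises the question whether $X$ can be taken
smooth. This is known in characteristic zero, by resolution of singularities
\cite{Br14}. It is also known for linear groups by Florence \cite{Fl}, who
even realizes them as full automorphism group schemes. One further
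construction settles the general case, which to our knowledge is new:

\begin{maintheorem}
(See Thm.\ \ref{thm:smooth})
Each connected algebraic group $G$ acts generically freely on some smooth
projective variety $X$ such that $\Aut^0_X=G$.
\end{maintheorem}

Section \ref{sec:prel} lists the facts that we quote and proves three
lemmas. The theorem of Brion and Schr\"oer is deduced in Section
\ref{sec:main}. Section \ref{sec:smooth}, which is not needed for this,
contains the complement on smooth varieties.

\section{Preliminaries}
\label{sec:prel}

All schemes are over $k$, and $k^\sep\subset k^\alg$ denote a separable and
an algebraic closure. Kernels, stabilizers and intersections are taken in
the sense of schemes. An action of $G$ on $U$ is \emph{free} if $G(T)$ acts
freely on $U(T)$ for each scheme $T$. It is \emph{generically free} if it is
free on some dense $G$-stable open set. We rely on three classical results:

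\begin{enumerate}
\item[(A)] \emph{Blanchard's Lemma.} Suppose $f:X\to Y$ is a proper morphism
between schemes of finite type, with $f_*(\shO_X)=\shO_Y$. Then each action
of a connected algebraic group on $X$ induces a unique action on $Y$ for
which $f$ is equivariant (\cite{Br17}, Theorem 7.2.1).

\item[(B)] \emph{Chevalley's Theorem.} A connected algebraic group is an
extension of an abelian variety by an affine algebraic group
(\cite{Mi}, Theorem 8.28).

\item[(C)] Algebraic groups over $k^\alg$ are local complete intersections
(\cite{DG}, Chapter III, \S3, no.\ 6). So any closed embedding of the
underlying scheme into a smooth variety is \emph{regular}, that is, locally
defined by a regular sequence (\cite{EGA4}, Proposition 19.3.2).
\end{enumerate}

The following generalities are used without further reference. Connected
algebraic groups are geometrically irreducible, and homomorphisms of
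algebraic groups with trivial kernel are closed embeddings. If a rational
point $x$ of a $G$-variety has trivial stabilizer, the orbit map identifies
$G$ with a subscheme $G\cdot x$ (\cite{DG}, Proposition III.3.5.2). Blow-ups,
and schematic images of quasicompact morphisms, commute with the flat base
changes $T\to\Spec(k)$. Hence actions lift to blow-ups with stable center,
and equivariant morphisms between schemes of finite type have stable
schematic image. If $G$ is smooth, an action on a variety lifts to the
normalization $W$, because $G\times W$ is normal.

Our first lemma shows that a group acting on a blow-up must respect the
center, reduced or not. Note that the open set $U$ is not assumed to be
stable.

\begin{lemma}
\label{lem:center}
Let $H$ be an algebraic group, and $f:X\to Y$ an equivariant morphism of
$H$-varieties. Suppose that over some open set $U\subset Y$, the morphism
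$f$ is the blow-up of a regularly embedded closed subscheme $Z\subset U$,
everywhere of codimension at least two. Let $T$ be a scheme, $h\in H(T)$
and $z\in Z(T)$. If $h\cdot z\in U(T)$, then $h\cdot z\in Z(T)$.
\end{lemma}

\begin{proof}
Set $y=h\cdot z$, and write $X_z$ and $X_y$ for the base changes of $X$
along $z,y:T\to Y$. These $T$-schemes are isomorphic via $h$. Since the
embedding is regular, $f^{-1}(Z)\to Z$ is a projective bundle, with fibers
of positive dimension. Thus $X_z\to T$ is flat with fibers of positive
dimension, and the same goes for $X_y\to T$. In particular, $y$ maps $T$
into $Z$ as a set.

Working locally, we may now assume that $T=\Spec(S)$, and that $y$ maps to
an open set $\Spec(R)\subset U$ on which $Z$ is given by a regular sequence
$a_1,\ldots,a_c$ with $c\geq 2$. Over this open set, $X$ is a closed
subscheme of $\PP^{c-1}_R$ on which the linear forms $a_it_j-a_jt_i$ in the
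homogeneous coordinates vanish. The resulting inclusion
$X_y\subset\PP^{c-1}_S$ is an equality on the fiber over each $t\in T$,
because $y(t)\in Z$. As $X_y$ is flat over $T$, its ideal sheaf $\shJ$
satisfies $\shJ\otimes_S\kappa(t)=0$ for all $t$. It is of finite type, so
$\shJ=0$ by Nakayama's Lemma. Hence the forms $a_it_j-a_jt_i$ are zero in
$S[t_1,\ldots,t_c]$. Since $c\geq 2$, each $a_i$ maps to zero in $S$.
\end{proof}

Next, we detect automorphisms on a finite set.

\begin{lemma}
\label{lem:finite}
Let $V$ be a projective variety and $U\subset V$ a smooth dense open set.
Then there is a non-empty finite \'etale subscheme $F\subset U$ such that
the stabilizers in $\Aut^0_V\otimes k^\alg$ of the points in $F(k^\alg)$
have trivial intersection.
\end{lemma}

\begin{proof}
By smoothness, $U(k^\sep)$ is dense in the reduced scheme
$V\otimes k^\alg$. So for any $k^\alg$-algebra $S$, the only closed
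subscheme of $V\otimes S$ containing all the sections $x\otimes S$ with
$x\in U(k^\sep)$ is the whole scheme, as one sees by expanding local
equations in a basis of $S$. An automorphism of $V\otimes S$ that fixes
these sections is therefore the identity. In other words, the stabilizers
of all $x\in U(k^\sep)$ have trivial intersection. Finitely many of them
suffice, because $\Aut^0_V\otimes k^\alg$ is noetherian. The images of these
points in $U$ have separable residue fields, and form the desired $F$.
\end{proof}

Finally, we need some actions to start from.

\begin{lemma}
\label{lem:action}
Each connected algebraic group $G$ acts generically freely on a smooth
projective variety $V$ with $\dim(V)\geq\max(\dim(G),2)$. If $G$ is smooth,
there is also a normal projective $G$-variety $W$ that contains $G$, with
the action by left translations, as a stable open set.
\end{lemma}

\begin{proof}
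By (B), there is an affine normal subgroup scheme $N\subset G$ whose
quotient $A=G/N$ is an abelian variety. Choose an embedding $N\subset\GL_m$
with $m\geq 2$, and let $N$ act on the space of matrices $\Mat_m$ by left
multiplication. This action is linear, so descent along the $N$-torsor
$G\to A$ yields a $G$-equivariant vector bundle $G\times^N\Mat_m$ over $A$.
Let $V\to A$ be its projective completion, obtained by adding a hyperplane
at infinity to each fiber. This is a smooth projective $G$-variety, with
stable subschemes
$$
G=G\times^NN\;\subset\;G\times^N\GL_m\;\subset\;V.
$$
The middle term is open in $V$, and $G$ acts freely on it because $N$ acts
freely on $\GL_m$. Its dimension is at least $\dim(G)$, and at least $m^2$.
For smooth $G$, take for $W$ the normalization of the closure of $G$ in $V$.
\end{proof}

\section{The main result}
\label{sec:main}

We can now prove the theorem of Brion and Schr\"oer:

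\begin{theorem}
\label{thm:main}
Let $G$ be a connected algebraic group of dimension $n\geq 0$ over a field
$k$. Then $G$ acts generically freely on some projective, geometrically
integral scheme $X$ such that $\Aut^0_X=G$. For smooth $G$, there is such an
$X$ that is normal of dimension $\max(2n,3)$.
\end{theorem}

Both assertions come from the same construction. For $i=1,2$, let $V_i$ be
a normal projective $G$-variety, and $U_i\subset V_i$ a smooth dense stable
open set on which the action is free. Choose $F_i\subset U_i$ as in Lemma
\ref{lem:finite}, and set
$$
Y=V_1\times V_2,\qquad U=U_1\times U_2,\qquad F=F_1\times F_2.
$$
We let $G$ act diagonally on $Y$. The schematic image $Z\subset Y$ of the
action map $G\times F\to Y$ is then a $G$-stable closed subscheme.

\begin{proposition}
\label{prop:blowup}
Suppose that $\dim(Y)\geq n+2$. Then $X=\Bl_Z(Y)$ is a projective variety
with generically free $G$-action, and $\Aut^0_X=G$. If $G$ is smooth, the
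same holds when $X$ is the normalization of $\Bl_Z(Y)$.
\end{proposition}

\begin{proof}
We treat both choices of $X$ together. Write $f:X\to Y$ for the canonical
morphism, and $H=\Aut^0_X$.

\medskip\noindent
{\bf Step 1.}
We describe the center over $k^\alg$. The orbit of each rational point of
$U$ is isomorphic to $G$. It is closed in $U$, since its boundary has
dimension less than $n$ and hence contains no orbit. Two such orbits are
disjoint, or equal as subschemes. So over $k^\alg$, the scheme $Z\cap U$ is
the disjoint union of the distinct orbits $G\cdot z$ with $z\in F(k^\alg)$.
By (C), it is regularly embedded in $U$, of codimension
$\dim(Y)-n\geq 2$.

If $G$ is smooth, so are $Z\cap U$ and $\Bl_{Z\cap U}(U)$, and the
normalization changes nothing over $U$. In either case, $f^{-1}(U)\to U$ is
therefore the blow-up of $Z\cap U$. Moreover, $X$ is projective and
integral, and contains $U\smallsetminus Z$ as a dense $G$-stable open set.
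So $X$ is geometrically integral and the action is generically free. In
particular, $G$ is a closed subgroup scheme of $H$.

\medskip\noindent
{\bf Step 2.}
We descend the action of $H$ along the projections $f_i:X\to V_i$, working
over $k$. Local sections of $f_{i*}(\shO_X)$ are elements of $k(X)=k(Y)$
that are integral over $\shO_{V_i}$. The field $k(V_i)$ is algebraically
closed in $k(Y)$, because the other factor is geometrically integral. As
$V_i$ is normal, we get $f_{i*}(\shO_X)=\shO_{V_i}$. By (A), the $G$-actions
on the $V_i$ extend to $H$-actions for which $f$ is equivariant. The
resulting homomorphism
\begin{equation}
\label{eq:embedding}
H\longrightarrow\Aut^0_{V_1}\times\Aut^0_{V_2}
\end{equation}
has trivial kernel: an automorphism of $X\times T$ over $Y\times T$ is the
identity on the schematically dense open set $(U\smallsetminus Z)\times T$,
hence everywhere.

\medskip\noindent
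{\bf Step 3.}
It remains to see that $G=H$. Normality is no longer needed, and we may
assume $k=k^\alg$. Let $T\subset H$ be the intersection of the preimages of
$U$ under the orbit maps $H\to Y$ of the finitely many $z\in F$. This is an
open neighborhood of the neutral element $e$. It is connected and dense,
since $H$ is irreducible. Write $h\in H(T)$ for the inclusion map.

Let $z=(x_1,x_2)$ be a point of $F$. By Lemma \ref{lem:center}, the morphism
$h\cdot z:T\to U$ factors over $Z\cap U$. It sends $e$ to $z$, so it factors
over the connected component $G\cdot z\simeq G$. This gives some
$g_z\in G(T)$ with
$$
h\cdot x_1=g_z\cdot x_1\quad\text{and}\quad h\cdot x_2=g_z\cdot x_2.
$$
Since $G$ acts freely on $U_1$, the first equation shows that $g_z$ is
independent of $x_2$. Likewise, the second shows that it is independent of
$x_1$. So all $g_z$ are equal to one element $g\in G(T)$. Then $g^{-1}h$
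fixes every point of $F_1$ and of $F_2$. By the choice of these sets, it
lies in the kernel of \eqref{eq:embedding}, whence $h=g$.

This means that $G$ contains the dense open subscheme $T\subset H$. As $G$
is closed, we have $G(k)=H(k)$. So $G$ contains all translates of $T$ by
$H(k)$, and these cover $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ and, for smooth $G$, also $W$ be as in Lemma \ref{lem:action}. The
first assertion follows from Proposition \ref{prop:blowup} with
$V_1=V_2=V$. For the second, take $V_1=W$ and $V_2=W\times\PP^r$, where
$r=\max(0,3-2n)$ and $G$ acts trivially on $\PP^r$. Then
$\dim(Y)=\max(2n,3)\geq n+2$, and the normalization of $\Bl_Z(Y)$ has the
required properties.
\end{proof}

\section{Realization on smooth varieties}
\label{sec:smooth}

In this section we answer the question on smoothness from \cite{BS}:

\begin{theorem}
\label{thm:smooth}
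Each connected algebraic group $G$ over a field $k$ acts generically freely
on some smooth projective variety $X$ such that $\Aut^0_X=G$.
\end{theorem}

Let $V\to A$ be the projective bundle from the proof of Lemma
\ref{lem:action}, and form $Z\subset Y=V\times V$ as in Section
\ref{sec:main}. The neutral component $\Aut^0_{Y,Z}$ of the stabilizer of
$Z$ in $\Aut_Y$ contains $G$, and acts faithfully on $\Bl_Z(Y)$. So
Proposition \ref{prop:blowup} gives
\begin{equation}
\label{eq:stabilizer}
\Aut^0_{Y,Z}=G.
\end{equation}
Here $Y$ is smooth, but $Z$ may be singular. We shall write $Z$ as the
intersection of two sections of a vector bundle, and blow up disjoint copies
of these sections instead. The bundle has to be chosen so that no new
automorphisms appear.

\begin{lemma}
\label{lem:section}
There is a $G$-linearized locally free sheaf $\shE$ of finite rank on $Y$,
and a $G$-invariant global section $s$ with zero scheme $Z$, such that the
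map $\End(\shE)\to H^0(Y,\shE)$, $u\mapsto u(s)$ is injective.
\end{lemma}

\begin{proof}
Consider the projections $q:Y\to A\times A$ and $\pi=\pr_1\circ q:Y\to A$.
Both are equivariant, and $\pi_*(\shO_Y)=\shO_A$. The tautological sheaf
$\shO_Y(1,1)$ is $G$-linearized and $q$-ample. Let $\shM$ be the pull-back
of an ample sheaf under the difference map $\delta:A\times A\to A$. It is
$G$-linearized because $\delta$ is $G$-invariant, and $\pr_1$-ample because
$(\pr_1,\delta)$ is an automorphism of $A\times A$. For large $j$, the
$G$-linearized sheaf $\shL=\shO_Y(1,1)\otimes q^*\shM^{\otimes j}$ is thus
$\pi$-ample (\cite{EGA2}, Proposition 4.6.13).

Write $\shI$ for the ideal sheaf of $Z$, and set
$\shF=\pi_*(\shI\otimes\shL)$. After replacing $\shL$ by a power, the
canonical map
$$
s:\pi^*\shF\longrightarrow\shL
$$
has image $\shI\otimes\shL$. The coherent sheaf $\shF$ is $G$-linearized, by
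flat base change, and $s$ is equivariant. Moreover, $\shF$ is locally free
on a dense open set of $A$, and hence everywhere, since $G(k^\alg)$ acts
transitively on $A(k^\alg)$. So $s$ is an invariant section of the locally
free sheaf $\shE=\uHom(\pi^*\shF,\shL)$, and its zero scheme is $Z$.

By the projection formula, each $u\in\End(\shE)$ is the composition with
$\pi^*(v)$ for some $v\in\End(\shF)$. Under adjunction,
$u(s)=s\circ\pi^*(v)$ corresponds to $v$ followed by the inclusion
$\shF\subset\pi_*(\shL)$. So $u(s)=0$ forces $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Note that $\shE\neq 0$, because $Z\neq Y$. Let $P\to Y$ be the projective
completion of the vector bundle with sheaf of sections $\shE$. It contains
three smooth $G$-stable closed subvarieties: the zero section $S_0$, the
image $S_1$ of $s$, and the divisor at infinity $S_\infty$. The subvarieties
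$$
C_t=S_t\times\{t\}\subset P\times\PP^1,\qquad t=0,1,\infty
$$
are smooth, pairwise disjoint and of codimension at least two. Blowing up
their union, we obtain a smooth projective variety $X$. With $G$ acting
trivially on $\PP^1$, the action lifts to $X$. It is generically free,
because this holds on $Y$.

Set $H=\Aut^0_X$. By (A), this group acts on $P$, $\PP^1$ and $Y$ in such a
way that $X\to P\times\PP^1$ and $P\to Y$ are equivariant. The action on
$P\times\PP^1$ is faithful, as in Step 2 above. By Lemma \ref{lem:center} it
stabilizes the center, and hence each $C_t$, because $H\times C_t$ is
connected. So $H$ stabilizes each $S_t$ and fixes $0,1,\infty\in\PP^1$.
Consequently it acts trivially on $\PP^1$, and faithfully on $P$.

The $H$-equivariant isomorphism $S_0\to Y$ identifies $S_0\cap S_1$ with the
zero scheme of $s$. Thus $Z$ is $H$-stable, and \eqref{eq:stabilizer} yields
a homomorphism $\rho:H\to G$ that is the identity on $G$. It suffices to
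show that $\rho$ has trivial kernel. Let $R$ be a $k$-algebra, and
$h\in H(R)$ with $\rho(h)=e$. Then $h$ is an automorphism of the projective
bundle $P\otimes R$ over $Y\otimes R$, so it is locally given by an
invertible matrix, unique up to scalars. This matrix is block diagonal,
since $h$ preserves $S_0$ and $S_\infty$. Hence $h$ is induced by a linear
automorphism $u$ of $\shE\otimes_kR$. As $h$ also preserves $S_1$, we have
$(u-\id)(s)=0$. The map in Lemma \ref{lem:section} stays injective after
tensoring with $R$, so $u=\id$ and $h=e$.
\end{proof}

\begin{remark}
The dimension of this smooth variety depends on the rank of $\shE$, which we
do not control. The argument does not decide whether smoothness can be
combined with the dimension $\max(2n,3)$ for smooth groups in positive
characteristic.
\end{remark}

\end{document}
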